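\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\get}[1]{\mathtt{get}_{#1}}
\newcommand{\rel}[1]{\mathtt{rel}_{#1}}
\newcommand{\spawn}{\mathtt{spawn}}
\newcommand{\new}{\mathtt{new}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\init}{\mathit{init}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\EXPTIME}{\textsc{Exptime}}
\newcommand{\PTIME}{\textsc{Ptime}}

\title{Model-checking parametric lock-sharing systems with timestamps}
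\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic lock-sharing system consists of pushdown processes that create
threads and locks as they run. Mascle, Muscholl and Walukiewicz considered
the problem of deciding whether some fair run of such a system produces a
tree in a given regular language. For nested locking they proved that it is
\EXPTIME-complete, and that it is in \PTIME\ once the arity of processes and
the number of priorities are fixed.

We give a short proof of this theorem. A tree comes from a run exactly when
its nodes have timestamps that diverge along every branch and that place the
final acquisition of each lock after all its other acquisitions. A tree
automaton guesses only the local order of the timestamps, and one B\"uchi
condition lets us choose them so that they diverge. The treatment of stacks
and the lower bound are also simplified.
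\end{abstract}

\section{Introduction}

Locks restrict the ways in which the threads of a program can interleave.
When threads and locks are created at run time, a single execution may
involve infinitely many of both. The main question for verification is then
whether given local behaviors of the threads fit together in one run.

Mascle, Muscholl and Walukiewicz~\cite{MMW} study this question for
\emph{dynamic lock-sharing systems} (DLSS). A run of a DLSS builds a tree,
called its limit configuration. They show that under nested locking the limit
configurations of fair runs are recognized by a B\"uchi tree automaton, and
they derive the exact complexity of checking regular properties of these trees.

Their proof is based on a dependency relation between the locks that are
never released. The automaton has to verify that each such lock is used
finitely often, that the relation is acyclic, and that it has no infinite
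descending chain. Each property has its own argument. The first uses a coloring
by four predicates, subject to three kinds of consistency. The second uses an
analysis of minimal cycles and of intersections of scopes. For the third, a
descending chain is transferred to one branch of the tree, and a B\"uchi
automaton is complemented.

We prove the same theorem without the dependency relation, so that none of
these arguments is needed. No result of~\cite{MMW} is assumed. We rely on two
classical complexity results, stated at the end of Section~\ref{sec:defs}.

\medskip
\emph{Outline of the paper.}
We attach to every node the time at which its action is performed, and we allow
times to be real numbers. If time diverges on every branch, then sorting the
critical sections by their starting times gives a run (Lemma~\ref{lem:timing}).
The constraints on times become local when each lock carries a \emph{deadline},
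the time at which it is taken for good (Lemma~\ref{lem:annotation}).

These constraints only compare numbers, so an automaton can guess the order of
the numbers present at a node. As the reals are dense, actual values can then be
chosen from the root downwards. For divergence we add one more number, an
\emph{alarm}. When it rings, it is set again beyond all the other numbers at the
node, where we are free to make it as large as we like. So it suffices that the
alarm rings infinitely often on every infinite branch
(Proposition~\ref{prop:automaton}).

For pushdown processes we remove the stack by the textbook triple construction
(Proposition~\ref{prop:stack}). This replaces the nested fixpoints and ordinal
signatures of~\cite{MMW}. For the lower bound we store the tape of an
alternating machine in the order of the arguments of a process
(Proposition~\ref{prop:hard}).

\medskip
\emph{Related work.}
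Networks of pushdown processes with thread creation come from~\cite{BMT}, and
the analysis of nested locks through final acquisitions from~\cite{KIG}. The
two were combined in~\cite{LMW}, which represents executions as trees. Infinite
runs over a fixed set of locks are treated in~\cite{ST,Mascle}, and reachability
with lock creation in~\cite{YTK}. Executing a completed critical section without
interruption is a standard idea in this area; see~\cite{LMW,MMW} and the stair
decompositions of~\cite{GMMW,Mascle}.

The closest work is~\cite{MMW}, which contains the only earlier proof of the
theorem that we know. We keep its overall plan of recognizing limit
configurations by an automaton that guesses local orders. We also take from it
the reading of fairness on the limit, the idea of following the path to a final
acquisition, right-resetting automata, the delaying of priorities, and the use of
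permanently held locks to store data.

Our other tools have been used elsewhere. Abstracting numbers by their order is
the usual method for constraint automata~\cite{DD,DQ}. The alarm is analogous to
the extra clock that excludes Zeno runs of timed automata~\cite{TYB}, and to the
breakpoints of~\cite{MH}. The triple construction is in~\cite{HU}; for parity
conditions, related ways of summarizing calls appear in~\cite{Wal,LMS}.

\medskip
\emph{Structure of the paper.}
Section~\ref{sec:defs} recalls the model and states the theorems.
Sections~\ref{sec:limit} and~\ref{sec:automaton} settle the finite-state case,
including the lower bound. Section~\ref{sec:pushdown} adds stacks.

\section{Definitions and results}\label{sec:defs}

A \emph{DLSS} $\Ss$ has finitely many processes. A process $p$ has a finite list
$\Var(p)$ of lock variables, whose length is its \emph{arity}. It also has a
deterministic transition system $\Aa_p$ with an initial state $\init_p$, over a
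finite alphabet of actions of its own. Each action carries one of the operations
\[
  \mathtt{nop},\qquad \get{x},\qquad \rel{x},\qquad \spawn(q,\sigma).
\]
Here $x\in\Var(p)$, $q$ is a process, and
$\sigma:\Var(q)\to\Var(p)\cup\{\new\}$ takes no value in $\Var(p)$ twice. The
initial process $p_\init$ has arity $0$.

In a \emph{finite-state} DLSS every $\Aa_p$ is finite. In a \emph{pushdown} DLSS
it is given by a deterministic pushdown automaton. A state of $\Aa_p$ is then a
control state with a stack. Transitions depend on the control state and the top
symbol, and they push a symbol, pop one, or leave the stack unchanged. The
initial stack consists of a bottom symbol $\#$, which is never popped.

\medskip\noindent\textbf{Trees and runs.}
We use trees $\tau\subseteq\{0,1\}^*$ with labels $(p,s,a,L,H)$. The label of a
node $\nu$ gives a process $p$, its state $s$, its latest action $a$ (or $\bot$),
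an injective map $L$ from $\Var(p)$ to locks, and the set $H$ of locks it holds.
The locks in the image of $L$ are \emph{visible} at $\nu$. The root has the label
$(p_\init,\init_{p_\init},\bot,\emptyset,\emptyset)$.

An action $b$ is \emph{possible} at $\nu$ if $\Aa_p$ has a transition
$s\xrightarrow{b}s'$, provided that $L(x)\notin H$ when $b$ carries $\get{x}$,
and $L(x)\in H$ when it carries $\rel{x}$. When $\nu$ \emph{performs} $b$, it
receives a left child $\nu0$ labeled $(p,s',b,L,H')$. For $\get{x}$ we have
$H'=H\cup\{L(x)\}$, and $\nu$ \emph{acquires} $L(x)$. For $\rel{x}$ we have
$H'=H\setminus\{L(x)\}$, and $\nu$ \emph{releases} $L(x)$. Otherwise $H'=H$. For
$\spawn(q,\sigma)$ there is also a right child $\nu1$ labeled
$(q,\init_q,\bot,L',\emptyset)$. If $\sigma(y)=\new$ then $L'(y)$ is a fresh lock
$\ell_{\nu,y}$, \emph{created} by $\nu$; otherwise $L'(y)=L(\sigma(y))$. So the
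nodes at which a lock is visible form a connected part of the tree.

An \emph{unfolding} is a finite or infinite tree in which every inner node
performs a possible action. Its \emph{threads} are its maximal left paths.
Nothing so far prevents conflicts between threads. An acquisition is
\emph{final} if its thread does not release the lock afterwards. Let $H(\tau)$ be
the set of locks with a final acquisition in $\tau$; for finite $\tau$ these are
the locks held at the leaves. An action possible at a leaf is \emph{enabled} in
$\tau$ unless it would acquire a lock of $H(\tau)$.

A \emph{run} is a finite or infinite sequence $\tau_0,\tau_1,\dots$ in which
$\tau_0$ is the root alone, and $\tau_{i+1}$ results from performing an enabled
action at a leaf of $\tau_i$. Its \emph{limit configuration} is the unfolding
$\bigcup_i\tau_i$. The run is \emph{fair} (strongly process-fair) if every thread
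that has an enabled action infinitely often moves infinitely often. For this
definition a finite run repeats its last tree forever.

\begin{proposition}\label{prop:fair}
A run is fair if and only if no action is enabled in its limit configuration.
\end{proposition}

\begin{proof}
Let $\tau$ be the limit. The threads that move finitely often are those ending in
a leaf of $\tau$. A lock is free in infinitely many $\tau_i$ exactly when all its
acquisitions are followed by releases, that is, when it is not in $H(\tau)$. So
an action possible at a leaf of $\tau$ is enabled in infinitely many $\tau_i$
exactly when it is enabled in $\tau$. The claim follows, as there are finitely
many actions.
\end{proof}

\noindent\textbf{Objectives.}
Our tree automata are nondeterministic. A transition $(q,a,q_1\cdots q_n)$
applies to a node with state $q$, letter $a$ and $n\ge0$ children, and gives
states to the children. In a \emph{parity} automaton each state $q$ has a
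priority $\Omega(q)\in\{1,\dots,d\}$. A run is accepting if on every infinite
branch the greatest priority seen infinitely often is even. After renumbering,
$d$ exceeds the number of priorities in use by at most one. An automaton reads an
unfolding through the components $a$ of its labels.

\begin{definition}
The \emph{verification problem} asks, for a DLSS $\Ss$ and a parity tree
automaton $\Bb$, whether $\Bb$ accepts the limit configuration of some fair run
of $\Ss$.
\end{definition}

\begin{definition}
A DLSS is \emph{nested} if the following holds on every path of every $\Aa_p$
from its initial state. Each $\get{y}$ that lies strictly between a $\get{x}$ and
the next $\rel{x}$ is followed by a $\rel{y}$ before that $\rel{x}$.
\end{definition}

The following are the two main theorems of~\cite{MMW}.

\begin{theorem}\label{thm:finite}
For nested finite-state DLSS the verification problem is \EXPTIME-complete. If
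the maximal arity and the number of priorities are fixed, it is in \PTIME.
\end{theorem}

\begin{theorem}\label{thm:pushdown}
Both assertions of Theorem~\ref{thm:finite} hold for nested pushdown DLSS.
\end{theorem}

We use two published results. Emptiness of a parity tree automaton of size $N$
with priorities in $\{1,\dots,d\}$ is decidable in time $N^{O(d)}$~\cite{EJ}.
Every language in \EXPTIME\ is decided by an alternating Turing machine that uses
polynomial space and halts on all computation paths~\cite{CKS}.

\section{Characterizing limit configurations by timestamps}\label{sec:limit}

Fix a nested DLSS $\Ss$, finite-state or pushdown. We first determine which
unfoldings come from runs.

\begin{definition}
A \emph{timing} of an unfolding $\tau$ is a map $t:\tau\to\RR$ such that:
\begin{description}
\item[T1] $t(\nu)<t(\nu')$ whenever $\nu'$ is a child of $\nu$.
\item[T2] $t$ is unbounded on every infinite branch.
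\item[T3] If $\nu$ is a final acquisition of a lock and $\mu\ne\nu$ acquires the
  same lock, then $t(\mu)<t(\nu)$.
\end{description}
\end{definition}

We cut the inner nodes of each thread, from the top, into finite \emph{blocks}.
If the next node is a non-final acquisition, its block extends up to and
including the matching release. Otherwise the next node is a block by itself. By
nesting, every acquisition in a block of the first kind has its release in that
block. Consequently:
\begin{quote}
$(*)$\quad Each final acquisition is a block by itself. At the first node of a
block, and at a leaf, a thread holds only locks that it never releases.
\end{quote}
This is our only use of nesting.

\begin{lemma}\label{lem:timing}
An unfolding is the limit configuration of a run if and only if it has a timing.
\end{lemma}

\begin{proof}
Given a run, let $t(\nu)$ be the number of the step at which $\nu$ performs its
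action. Give each leaf of the limit any time greater than that of its parent. T1
and T2 are clear. T3 holds because a lock is never free after a final
acquisition.

Conversely, let $t$ be a timing of $\tau$. For every $n$ the nodes with
$t(\nu)\le n$ form a tree by T1, and this tree is finite by T2 and K\"onig's
lemma. So we can list all blocks in a sequence $\beta_1,\beta_2,\dots$ by
nondecreasing time of their first nodes. We perform the blocks in this order,
each without interruption.

Suppose that the blocks before $\beta_i$ have been performed, and let $\nu$ be
the first node of $\beta_i$. By T1 the parent of $\nu$, if any, lies in an
earlier block. So $\nu$ is a leaf of the current tree. The only possible obstacle
is that some node $\mu$ of $\beta_i$ acquires a lock held by another thread. That
thread is not in the middle of a block, so by $(*)$ it took the lock by an
acquisition $\varphi$ that is final in $\tau$ and forms an earlier block. Then
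$t(\varphi)\le t(\nu)\le t(\mu)$, contrary to T3. We thus obtain a run. It
performs all inner nodes of $\tau$, so its limit is $\tau$.
\end{proof}

\begin{remark}
To see the role of T2, let $p(x,y)$ spawn $p(y,\new)$ and then execute
$\get{y};\get{x};\rel{x}$. Any finite number of instances can be run to
completion, the youngest first. But no run completes them all. By T1 and T3, the
infinitely many spawns would all precede the $\get{y}$ of the first instance, and
they lie on one branch.
\end{remark}

\section{Recognizing limit configurations by order types}\label{sec:automaton}

We now express timings and fairness by conditions on a node and its children. An
\emph{annotation} of an unfolding gives each lock $\ell$ a \emph{deadline}
$\theta(\ell)\in\RR\cup\{\infty\}$. It gives each node $\nu$ a \emph{time}
$t(\nu)\in\RR$, an \emph{alarm} $c(\nu)\in\RR$, and two sets $D(\nu)$, $R(\nu)$
of locks visible at $\nu$. The set $D(\nu)$ is meant to contain the locks whose
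final acquisition is due at or below $\nu$, and $R(\nu)$ the held locks that will
be released. We say that
\begin{itemize}
\item $\nu$ \emph{claims} $\ell$ if it acquires $\ell$ and $t(\nu)=\theta(\ell)$;
\item $\nu$ \emph{rings} if $c(\nu)\le t(\nu)$ and $R(\nu)=\emptyset$.
\end{itemize}
The annotation is \emph{consistent} if the following hold at every node $\nu$,
with $\nu'$ ranging over its children.
\begin{description}
\item[C1] $t(\nu)<t(\nu')$. If $\nu$ acquires $\ell$, or if $\ell\in D(\nu)$,
  then $t(\nu)\le\theta(\ell)$.
\item[C2] If $\nu$ claims $\ell$ then $\ell\in D(\nu)$. The sets $D(\nu')$ are
  disjoint. Their union consists of the locks of $D(\nu)$ that $\nu$ does not
  claim, and of the locks with finite deadline that $\nu$ creates.
\item[C3] If $\nu$ acquires $\ell$ without claiming it, then
  $R(\nu0)=R(\nu)\cup\{\ell\}$. If $\nu$ releases $\ell$, then $\ell\in R(\nu)$
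  and $R(\nu0)=R(\nu)\setminus\{\ell\}$. For any other inner node
  $R(\nu0)=R(\nu)$. If $\nu1$ exists then $R(\nu1)=\emptyset$.
\item[C4] If $\nu$ is a leaf, then $R(\nu)=\emptyset$ and every action possible
  at $\nu$ would acquire a lock with finite deadline.
\item[C5] If $\nu$ does not ring then $c(\nu')=c(\nu)$. If it rings, then
  $c(\nu')$ is greater than $t(\nu')$ and than all finite deadlines of locks
  visible at $\nu'$.
\end{description}
The annotation is \emph{accepting} if every infinite branch has infinitely many
ringing nodes. It is \emph{divergent} if $t$ satisfies T2.

\begin{lemma}\label{lem:annotation}
An unfolding $\tau$ is the limit configuration of a fair run if and only if it
has a consistent, accepting and divergent annotation.
\end{lemma}

\begin{proof}
Let $\tau$ be the limit of a fair run, and take a timing $t$ from
Lemma~\ref{lem:timing}. By T3 a lock $\ell$ has at most one final acquisition.
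Let $\theta(\ell)$ be its time, or $\infty$ if there is none. Again by T3, the
claims are exactly the final acquisitions. Give $D$ and $R$ their intended
meanings, and choose $c$ from the root downwards so as to satisfy C5. Then C1
follows from T1 and T3. Condition C2 holds because a lock lies in $D$ exactly on
the path from the first node where it is visible to its final acquisition.
Condition C3 is immediate, and C4 follows from Proposition~\ref{prop:fair}.

Suppose that an infinite branch has only finitely many ringing nodes. Then $c$ is
eventually constant on it, so $c\le t$ from some point on by T2. The branch
enters infinitely many threads or stays in an infinite one, so it contains
infinitely many first nodes of blocks. By $(*)$ these have $R=\emptyset$. Hence
almost all of them ring, a contradiction.

For the converse, take a consistent, accepting and divergent annotation.

\emph{A lock $\ell$ with finite deadline is claimed exactly once.} By C2 the
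nodes with $\ell\in D(\nu)$ form a path, which starts at the right child of the
creator of $\ell$. This path contains every claim of $\ell$, and it stops at a
node if and only if that node claims $\ell$. By C1 time is at most $\theta(\ell)$
on the path, so by divergence the path does stop.

\emph{The claims are exactly the final acquisitions.} By C3 a lock acquired
without a claim stays in $R$ until it is released. The set $R$ is empty at the
end of a finite thread by C4, and infinitely often on an infinite thread by
acceptance. So this lock is released. Now let $\nu$ claim $\ell$. By C3 the set
$R$ contains only held locks, so $\ell\notin R(\nu)=R(\nu0)$. By C1 no node below
$\nu$ acquires $\ell$. Thus $\ell$ stays out of $R$ on the rest of the thread,
and C3 forbids its release.

It follows that a final acquisition of $\ell$ happens at time $\theta(\ell)$, and
by C1 all other acquisitions of $\ell$ happen strictly earlier. So $t$ is a
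timing, and $\tau$ is the limit of a run by Lemma~\ref{lem:timing}. It also
follows that all locks with finite deadline are in $H(\tau)$. Hence the run is
fair by C4 and Proposition~\ref{prop:fair}.
\end{proof}

It remains to forget the numbers. The \emph{record} of an annotated node consists
of $p,s,a,H,D,R$, its time, its alarm, and the deadlines of its visible locks,
with every lock replaced by the variable that names it. An action determines
which variables of the children name which locks of the parent, and which name
fresh locks. So C1--C5 at a node are conditions on the records of this node and
its children. A \emph{step} is a list of records, for a parent and its zero, one
or two children, such that
\begin{itemize}
\item the children, if any, result from performing an action possible at the
  parent;
\item locks passed from the parent to a child keep their deadlines;
\item C1--C5 hold at the parent.
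\end{itemize}
The \emph{type} of a record is obtained by erasing its numbers, and keeping only
the outcomes of all comparisons between the time, the alarm, the deadlines and
$\infty$. The type determines whether the node rings.

We define a B\"uchi tree automaton $\Ll$. Its states are the types, and the
initial ones are those with the label of the root. Each step gives a transition:
replace its records by their types, and read the letter $a$ of the parent. A run
is accepting if ringing types occur infinitely often on every infinite branch.

\begin{proposition}\label{prop:automaton}
The automaton $\Ll$ accepts exactly the limit configurations of fair runs of
$\Ss$. If $\Ss$ is finite-state and has maximal arity $k$, then $\Ll$ can be
built in time $|\Ss|^{O(1)}\,2^{O(k\log k)}$.
\end{proposition}

\begin{proof}
On the limit of a fair run, the types of the annotation from
Lemma~\ref{lem:annotation} form an accepting run of $\Ll$.

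Conversely, take an accepting run of $\Ll$. Going down from the root, we give
each node a record of the type that the run assigns to it. At the root any such
record will do. Suppose that $\nu$ has received a record $r$. The transition used
at $\nu$ comes from a step whose parent record $r^*$ has the same type as $r$. So
some increasing bijection of $\RR$, for instance a piecewise linear one, maps the
finite numbers of $r^*$ to the corresponding numbers of $r$. Apply it to the
whole step, leaving $\infty$ fixed. Since the definition of a step only compares
numbers, the result is a step with the same types and with parent record $r$.
This gives records to the children of $\nu$.

If $\nu$ rings, we also increase the alarm of each child so that it exceeds the
depth $|\nu|$. By C5 this alarm was already greater than all other finite numbers
in the child's record, so the type does not change. We still have a step, because
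C5 is preserved and no other condition at $\nu$ mentions this alarm.

The records define an unfolding with a consistent annotation: each lock receives
a deadline at its creation and keeps it. The annotation is accepting because the
run is. If $\nu$ and $\mu$ are consecutive ringing nodes on a branch, then by C5
the alarm set just after $\nu$ is still in force at $\mu$, so
\[
  t(\mu)\ \ge\ c(\mu)\ >\ |\nu| .
\]
Hence the annotation is divergent, and Lemma~\ref{lem:annotation} applies.

Finally, a step contains at most nine sets of variables and at most $3k+6$
numbers. Only the order of the numbers matters, so we find all transitions by
trying values in $\{1,\dots,3k+6,\infty\}$. This gives the time bound.
\end{proof}

To combine $\Ll$ with the objective we use a standard device, which will serve
again for stacks. Suppose that the nodes of a tree have priorities
$\Omega(\nu)\in\{1,\dots,d\}$, and that some nodes are marked. Put
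$m(\nu)=\Omega(\nu)$ if $\nu$ is the root or has a marked parent. If $\nu$ has an
unmarked parent $\mu$, put $m(\nu)=\max(m(\mu),\Omega(\nu))$. The \emph{delayed
priority} of $\nu$ is $m(\nu)$ if $\nu$ is marked, and $1$ otherwise. An
automaton can compute it by keeping $m$ in its state.

\begin{lemma}\label{lem:delay}
An infinite branch satisfies the parity condition for the delayed priorities if
and only if it satisfies it for $\Omega$ and has infinitely many marked nodes.
\end{lemma}

\begin{proof}
With finitely many marks the delayed priority is eventually $1$. Otherwise the
marks cut the branch into finite segments, and the last node of each segment
shows the greatest priority in it. So the greatest priority seen infinitely often
is unchanged.
\end{proof}

The last ingredient of Theorem~\ref{thm:finite} is the lower bound.

\begin{proposition}\label{prop:hard}
The verification problem for nested finite-state DLSS is \EXPTIME-hard, even for
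objectives with one state.
\end{proposition}

\begin{proof}
Let $M$ be an alternating machine that uses polynomial space and always halts.
Let $w_1\cdots w_n$ be its input, padded with blanks to the space bound. We may
assume that $M$ has a move for every non-halting state and every letter.

All processes except $p_\init$ have a variable $x_{i,a}$ for each cell $i\le n$
and each tape letter $a$. The process $p_\init$ spawns a process $\mathit{start}$
with fresh locks. This process acquires all $x_{i,a}$ with $a\ne w_i$ and never
releases them; call these locks \emph{dead}. It then spawns $P_{q_0,1}$ with the
same locks, where $q_0$ is the initial state of $M$, and stops.

There is a process $P_{q,i}$ for each state $q$ and cell $i$. If $q$ is halting,
it does nothing. Otherwise it has one branch for each letter $a$, beginning with
$\get{x_{i,a}};\rel{x_{i,a}}$. The branch goes on to simulate one move of $M$
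from $(q,a)$ if $q$ is existential, and all of them in turn if $q$ is universal.
To simulate a move that writes $b$ and goes to state $q'$ and cell $i'$, it
spawns $P_{q',i'}$ and passes on all its locks, with $x_{i,a}$ and $x_{i,b}$
exchanged. This system is nested and can be built in polynomial time.

By induction, each instance of $P_{q,i}$ in a run has, for every cell $j$,
exactly one letter $a$ such that $x_{j,a}$ is not dead. So the instance
represents a configuration of $M$. It can enter only the branch of the letter
under the head, and the instances it spawns represent successor configurations.
In a fair run no thread stops just before a release or a spawn. Hence only dead
locks have final acquisitions, and by Proposition~\ref{prop:fair} every
non-halting instance enters its branch and completes it.

So the instances in a fair run form a computation tree of $M$, with one successor
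at existential configurations and all successors at universal ones. Every such
tree arises from a fair run, by executing the instances one after another. Thus
$M$ accepts if and only if some fair run spawns no $P_{q,i}$ with $q$ rejecting.
An automaton with one state checks this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Hardness is Proposition~\ref{prop:hard}. For the upper bounds, take the product
of $\Ll$ with the objective $\Bb$, mark the ringing nodes, and delay the
priorities of $\Bb$. By Proposition~\ref{prop:automaton} and
Lemma~\ref{lem:delay}, this parity automaton is nonempty exactly when the
instance is positive. It has priorities in $\{1,\dots,d\}$ and is built in time
\[
  N=(|\Ss|+|\Bb|)^{O(1)}\,2^{O(k\log k)} .
\]
Its emptiness is decided in time $N^{O(d)}$. This is exponential in the size of
the input, and polynomial when $k$ and $d$ are fixed.
\end{proof}

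\section{Pushdown processes}\label{sec:pushdown}

For a pushdown DLSS the automaton $\Ll$ is still correct, but its states contain
stacks. It is then a \emph{right-resetting} pushdown tree automaton in the sense
of~\cite{MMW}. Such an automaton has a finite set $Q$ of control states, which
carry the priorities, and it starts with the stack $\#$. A transition depends on
the control state, the letter and the top symbol. Either it accepts a leaf, or it
sends a state $q_0$ to the left child after a push, a pop, or no change to the
stack. In the second case it may also send a state $q_1$ to a right child, whose
stack is $\#$.

\begin{proposition}\label{prop:stack}
Let $\Aa$ be a right-resetting pushdown tree automaton with priorities in
$\{1,\dots,d\}$. One can build in polynomial time a finite parity tree automaton
$\Aa'$, with priorities in the same set, that is nonempty if and only if $\Aa$ is.
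\end{proposition}

\begin{proof}
Letters play no role in emptiness, so we omit them. Call a node in a run of $\Aa$
\emph{stable} if the topmost element of its stack is never popped on its thread.
Right children are stable. In any suffix of an infinite thread, a node of least
stack height is stable. So every infinite branch has infinitely many stable
nodes.

First modify $\Aa$ so that it guesses marks and delays its priorities. By
Lemma~\ref{lem:delay} this preserves nonemptiness, and the marks can be put on
exactly the stable nodes. So we need only consider runs in which \emph{every
unstable node has priority $1$}.

The states of $\Aa'$ are the triples $\tr{q,\gamma,r}$, where $q\in Q$, $\gamma$
is a stack symbol, $r\in Q\cup\{\infty\}$, and $\Omega(q)=1$ unless $r=\infty$.
Such a triple has priority $\Omega(q)$. It says that the current state is $q$,
that the top symbol is $\gamma$, and that $r$ is the state entered when this
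symbol is popped, with $\infty$ standing for never. The initial triples are
$\tr{q,\#,\infty}$ with $q$ initial. Each transition of $\Aa$ from $(q,\gamma)$
gives the following transitions, where $()$ is the empty list of children:
\[
\begin{array}{ll}
\text{leaf:}      & \tr{q,\gamma,\infty}\to()\\[2pt]
\text{no change:} & \tr{q,\gamma,r}\to\tr{q_0,\gamma,r}\\[2pt]
\text{pop:}       & \tr{q,\gamma,q_0}\to()\\[2pt]
\text{push }\gamma'\text{:}
  & \tr{q,\gamma,r}\to\tr{q_0,\gamma',r'}\,\tr{r',\gamma,r}
    \quad\text{for } r'\in Q,\\[2pt]
  & \tr{q,\gamma,\infty}\to\tr{q_0,\gamma',\infty}.
\end{array}
\]
If the transition also sends $q_1$ to the right, we append a \emph{spawned} child
$\tr{q_1,\#,\infty}$ to the list.

Take a run $\rho$ of $\Aa$ whose unstable nodes have priority $1$. Label each node
with the triple that describes it. Move each node entered by a pop, with its
subtree, so that it becomes the second child of the node that made the matching
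push. The result is a run $\rho'$ of $\Aa'$ on the same set of nodes.

We claim that $\rho'$ is accepting if and only if $\rho$ is. From an unstable
node, a path of $\rho'$ that avoids spawned children stays in the finite part of
the thread that ends with the pop of this node's top symbol. As spawned children
are stable, every infinite branch of $\rho'$ also has infinitely many stable
nodes. In passing to $\rho'$ a node gains no ancestors. Those it loses lie
strictly after a push and no later than the matching pop, so they are unstable.
Hence the infinite branches of $\rho$ and of $\rho'$ carry the same sequences of
stable nodes. All other nodes have the least priority, which proves the claim.

It remains to see that every accepting run of $\Aa'$ has the form $\rho'$. Cut
the edges to spawned children, and list each resulting piece in preorder. Within
a piece, the nodes below a triple $\tr{q,\gamma,r}$ with $r\in Q$ all have their
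third component in $Q$, and hence priority $1$. By acceptance and K\"onig's lemma
they form a finite subtree. By induction on its size, this subtree lists a
sequence of transitions that starts in $q$ with $\gamma$ on top, and ends by
popping this $\gamma$ and entering $r$. The triples with $r=\infty$ form the
rightmost path of the piece. This path contains no pop, and it is infinite or
ends with a leaf transition. So each piece lists a complete thread of $\Aa$,
correctly described by its triples. Attaching the spawned threads as right
children gives the required run $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pushdown}]
Hardness is again Proposition~\ref{prop:hard}. A step depends on the stack of the
parent only through its top symbol, and a spawned process starts with the stack
$\#$. So the enumeration in Proposition~\ref{prop:automaton} presents $\Ll$ as a
right-resetting automaton, within the same time bound. Its product with $\Bb$,
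formed as for Theorem~\ref{thm:finite}, is right-resetting too.
Proposition~\ref{prop:stack} turns the product into a finite automaton of size
$N^{O(1)}$, whose emptiness is decided in time $N^{O(d)}$.
\end{proof}

\section{Conclusions}

Divergent time accounts for the three global conditions that are checked
separately in~\cite{MMW}. Timestamps exclude cycles of dependencies. Since only
finitely many actions precede a given time, they also exclude infinite descending
chains, and infinitely many uses of a lock before its final acquisition. Real
timestamps can be chosen one node at a time, and this is why the automaton needs
only local orders and one alarm.

For pushdown as well as finite-state processes, the proof reduces verification to
the emptiness of one finite parity tree automaton, and so to one parity game.
When the arity is fixed the reduction takes polynomial time, whatever the number
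of priorities. Any algorithm for parity games can thus be applied directly.

\end{document}
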